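\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\au{\underline{A}}
\newcommand\bu{\underline{B}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\hf{{\underline{HF}}}
\newcommand\id{\operatorname{id}}
\newcommand\kar{\operatorname{Kar}}
\newcommand\rad{\operatorname{rad}}
\newcommand\gap{\operatorname{Gap}}
\newcommand\proj{\operatorname{proj}}
\newcommand\ab{\operatorname{Ab}}
\newcommand\res{\operatorname{Res}}
\newcommand\ind{\operatorname{Ind}}
\newcommand\infl{\operatorname{Inf}}
\newcommand\z{\mathbb{Z}}
\newcommand\ca{\mathcal{A}}
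\newcommand\cn{\mathcal{N}}
\newcommand\cf{\mathcal{F}}
\newcommand\mm{\mathfrak{m}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{On weight complexes modulo the radical and Hurewicz-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be a weight structure on a triangulated category, with heart $\hw$. Bondarko proved that the weight complex of an object $M$ determines whether $M$ is without weights $m,\dots,n$, and that in this case $M$ has a decomposition avoiding these weights provided $\hw$ is idempotent complete. We give a criterion for the existence of this decomposition that needs no assumption on $\hw$ and uses the weight complex only modulo the radical of $\hw$. No larger ideal can be factored out. The reduced complex also detects the absence of weights $m,\dots,n$ in Bondarko's weaker sense, for all $-\infty\le m<n\le+\infty$. For $m=n$ it does so exactly when $\hw$ satisfies a condition that arose in work on Lazard's conjecture on projective modules.

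Consequently, a weight-exact functor that is full and conservative on hearts is conservative up to weight-degenerate objects and detects any gap of at least two weights; neither boundedness nor nilpotence is required. It may fail to detect a single weight, and we determine all possible failures. This answers a question of Bondarko. We also prove his conjecture that, for a compact Lie group $G$, a $G$-spectrum is acyclic if and only if all its geometric fixed point spectra are.
\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification.}} Primary 18G80; Secondary 16L30, 16N20, 18G35, 55P91.

\noindent\textbf{\textit{Key words and phrases.}} Weight structure, weight complex, radical, weight-exact functor, conservativity, pure functors, semilocal ring, geometric fixed points, Hurewicz theorems.

\tableofcontents

\section*{Introduction}

Suppose that a triangulated category $\cu$ carries a weight structure $w$ with heart $\hw$. A \emph{decomposition of $M$ avoiding weights $m,\dots,n$} is a distinguished triangle $X\to M\to Y\to X[1]$ with $X$ of weights at most $m-1$ and $Y$ of weights at least $n+1$. Wildeshaus \cite{wild} observed that such triangles, unlike ordinary weight decompositions, are functorial. Bondarko \cite{bkw} introduced a slightly weaker condition, that of being \emph{without weights $m,\dots,n$}, and proved that it can be read off from the weight complex of $M$, or from the values on $M$ of all pure functors.\footnote{All statements, questions and numbers that we quote from \cite{bkw} are those of its arXiv version of April 2019.} If $\hw$ is idempotent complete then the two conditions agree; in general one only learns that $M$ is a retract of an object having a decomposition. For infinite $m$ or $n$ this says that the weight complex functor is conservative and detects weights up to degenerate objects. See Theorems 2.3.1, 2.3.4 and 3.1.3 of \cite{bkw}; further criteria were found by Bondarko and Vostokov \cite{bv}.

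Our main result, Theorem \ref{tmain}, strengthens these theorems in two ways. Firstly, it says exactly when $M$ itself has a decomposition, in any weighted category and for any finite or infinite range of weights. Secondly, it uses the weight complex only \emph{modulo the radical} of $\hw$. The criterion is that the reduced complex be split exact in degrees $m,\dots,n$. The reduced complex also detects Bondarko's weaker condition if $m<n$, and we give a necessary and sufficient condition on $\hw$ for this to hold when $m=n$. For every $(\cu,w)$ the radical is the largest ideal that can be factored out. When endomorphism rings in $\hw$ are semilocal, it follows that a single pure functor with semisimple target can replace the class of all pure functors in ranges with $m<n$.

The theorem settles the behaviour of weight-exact functors $F$ that are full and conservative on hearts. Wildeshaus \cite[Theorem 2.8]{wildcons} proved that such an $F$ detects the absence of weights if $w$ is bounded and $\hw$ is idempotent complete and semi-primary. Theorem 1.5.1 of \cite{bwcp} concerns upper and lower weight bounds for objects that are bounded on one side. Proposition 3.2.1 of \cite{bkw} treats all objects, but assumes that the endomorphisms in $\hw$ killed by $F$ are nilpotent. The footnote to Remark 3.2.2(3) of that paper asks whether this assumption can be dropped. We show that it can for all ranges containing at least two weights, hence for all the conservativity statements, and that it cannot for a single weight. More precisely, a weight absent from $F(M)$ but not from $M$ must be isolated among the weights absent from $F(M)$, and there is no other restriction (Theorems \ref{tfun} and \ref{tex}). To our knowledge the question has not been answered before. The recent work \cite{np} on unbounded weight structures has a different aim: it reconstructs complete weighted stable $\infty$-categories from their hearts.

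Lastly, we consider the converse Hurewicz theorem \cite[Theorem 4.2.1(8)]{bkw} for a compact Lie group $G$. It characterizes extensions of connective $G$-spectra by acyclic ones in terms of equivariant homology. We prove that the ordinary integral homology of geometric fixed points suffices (Theorem \ref{thur}). The limiting case of this statement is the conjecture made in Remark 4.2.2(4) of \cite{bkw}.

The text is arranged as follows. In \S\ref{s1} we fix notation and relate decompositions to unreduced weight complexes. In \S\ref{s2} we lift contractions modulo the radical, prove the main theorem, and apply it to weight-exact functors. In \S\ref{s3} we construct the counterexample for a single weight. Equivariant spectra are the subject of \S\ref{s4}.

\section{Weight structures and absence of weights: preliminaries}\label{s1}

In \S\ref{s11} we discuss ideals and complexes in additive categories. In \S\ref{s12} we recall the definitions concerning weights. The new statement of this section is Proposition \ref{pone}(2) in \S\ref{s13}.

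\subsection{Some notation on ideals and complexes}\label{s11}

Throughout, $\bu$ is an additive category and $\kar(\bu)$ is its idempotent completion. An idempotent $e$ \emph{splits} if $e=\iota\pi$ with $\pi\iota=\id$, and $\bu$ is \emph{Karoubian} if all its idempotents split.

A two-sided ideal $I$ of $\bu$ is called \emph{radical} if $\id_X+f$ is invertible for all $X$ and all $f\in I(X,X)$. These are the ideals contained in the radical $\rad$ of $\bu$ in the sense of \cite{kelly}; recall that $\rad(X,X)$ is the Jacobson radical of the ring $\bu(X,X)$. A radical ideal contains no non-zero idempotents. The kernel of a conservative additive functor is radical. We write $\equiv$ for congruence modulo $I$, and use a bar for images in $\bu/I$.

Complexes are indexed homologically, $d_i:P_i\to P_{i-1}$, so that degrees will match weights.

\begin{defi}\label{dcontr}
A complex $P$ over $\bu$ is \emph{contractible at $i$} if
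\begin{equation}\label{econtr}
\id_{P_i}=a\,d_i+d_{i+1}b
\end{equation}
for some $a:P_{i-1}\to P_i$ and $b:P_i\to P_{i+1}$. It is \emph{split at $i$} if, in addition, $d_i$ has a kernel in $\bu$.
\end{defi}

\begin{lem}\label{lcontr}
1. Assume (\ref{econtr}) and put $e=d_{i+1}b$. A morphism $f$ into $P_i$ satisfies $d_if=0$ if and only if $ef=f$. Moreover, $e$ is idempotent, and $P$ is split at $i$ if and only if $e$ splits. In particular, additive functors preserve both properties of Definition \ref{dcontr}, and these properties coincide if $\bu$ is Karoubian.

2. $P$ is contractible at $i$ if and only if $H_i(\ca(P))=0$ for all additive functors $\ca:\bu\to\ab$.
\end{lem}
\begin{proof}
1. The first claim follows from (\ref{econtr}) and $d_ie=0$. Taking $f=e$ gives $e^2=e$. So a kernel of $d_i$ is the same thing as an equalizer of $e$ and $\id$, which exists exactly when $e$ splits.

2. This argument is known; cf. \cite{barr} and \cite[Proposition 2.4.4]{bkw}. Necessity is clear. For sufficiency take $\ca(X)=\bu(P_i,X)/\bu(P_{i-1},X)d_i$. The class of $\id_{P_i}$ in $\ca(P_i)$ is a cycle, and it is a boundary exactly when (\ref{econtr}) can be solved.
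\end{proof}

\subsection{Weight structures and weight complexes: basics}\label{s12}

We use the homological convention of \cite{bkw} and write $X\perp Y$ if $\cu(X,Y)=0$. A \emph{weight structure} $w$ on a triangulated category $\cu$ consists of retraction-closed classes $\cu_{w\le i}=\cu_{w\le0}[i]$ and $\cu_{w\ge i}=\cu_{w\ge0}[i]$ such that
$$\cu_{w\le i}\subset\cu_{w\le i+1},\qquad \cu_{w\ge i+1}\subset\cu_{w\ge i},\qquad \cu_{w\le i}\perp\cu_{w\ge i+1},$$
and every object $M$ has an \emph{$i$-weight decomposition}, that is, a distinguished triangle
\begin{equation}\label{ewd}
M_{\le i}\xrightarrow{x_i}M\to M_{\ge i+1}\to M_{\le i}[1]
\end{equation}
with $M_{\le i}\in\cu_{w\le i}$ and $M_{\ge i+1}\in\cu_{w\ge i+1}$. These classes are closed under extensions, and the axioms are self-dual \cite{bws}. The \emph{heart} $\hw$ is the full subcategory on $\cu_{w\le0}\cap\cu_{w\ge0}$. We put $\cu_{w\le-\infty}=\bigcap_i\cu_{w\le i}$ and $\cu_{w\ge+\infty}=\bigcap_i\cu_{w\ge i}$; if both are zero then $w$ is \emph{non-degenerate}. An exact functor $F$ is \emph{weight-exact} if it respects both halves of the weight structures; its restriction to hearts is denoted by $\hf$.

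Choose triangles (\ref{ewd}) for all $i$. By orthogonality there are unique morphisms $j_i$ with $x_ij_i=x_{i-1}$. Complete them to distinguished triangles
$$M_{\le i-1}\xrightarrow{j_i}M_{\le i}\xrightarrow{c_i}P_i[i]\xrightarrow{\delta_i}M_{\le i-1}[1].$$
The octahedral axiom shows that the $P_i$ belong to $\hw$, and the morphisms $d_i=(c_{i-1}[1]\,\delta_i)[-i]$ make them into a complex $P$. By \emph{a weight complex of $M$} we mean a complex obtained in this way, and not one merely homotopy equivalent to it. Up to isomorphism of complexes, the construction is compatible with shifts, finite direct sums and weight-exact functors.

For an additive functor $\ca$ from $\hw$ into an abelian category we put $H_i^{\ca}(M)=H_i(\ca(P))$. The functors $H_0^\ca$ are the \emph{pure} homological functors of \cite[\S2.1]{bwcp}.

An \emph{interval} $[m,n]$ is a non-empty set of consecutive integers. We allow $m=-\infty$ and $n=+\infty$; adding an integer to an infinite endpoint does not change it.

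\begin{defi}\label{dww}
1. $M$ is \emph{without weight $i$} if the composition $M_{\le i}\to M\to M_{\ge i}$ vanishes. We write $\gap(M)$ for the set of all such $i$, and say that $M$ is \emph{without weights $m,\dots,n$} if $[m,n]\subset\gap(M)$.

2. A \emph{decomposition of $M$ avoiding weights $m,\dots,n$} is a distinguished triangle $X\to M\to Y\to X[1]$ with $X\in\cu_{w\le m-1}$ and $Y\in\cu_{w\ge n+1}$.
\end{defi}

The vanishing in part 1 means that $x_i$ factors through $x_{i-1}$, or equivalently that $M\to M_{\ge i}$ factors through $M\to M_{\ge i+1}$. It does not depend on the choices made, and our definition agrees with that of \cite{bkw}; see Proposition 2.1.1, Theorem 2.2.1(8) and Remark 2.3.2(2) there. By Theorem 3.1.3 of that paper, the intervals $[-\infty,+\infty]$, $[-\infty,-1]$ and $[1,+\infty]$ give the objects called there \emph{weight-degenerate}, \emph{essentially $w$-positive} and \emph{essentially $w$-negative}, respectively.

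\begin{lem}\label{lbasic}
1. An object having a decomposition avoiding weights $m,\dots,n$ is without these weights. Conversely, if $M$ is without weights $m,\dots,n$, then a decomposition of $M$ that avoids one of these weights avoids all of them.

2. Every complex $P_1\xrightarrow{d_1}P_0\xrightarrow{d_0}P_{-1}$ over $\hw$ is isomorphic to a weight complex of an object of $\cu_{w\ge-1}\cap\cu_{w\le1}$.
\end{lem}
\begin{proof}
1. For the first claim take $M_{\le i}=X$ and $M_{\ge i}=Y$, where $i\in[m,n]$.

For the second, let $X\to M\xrightarrow{y}Y\to X[1]$ avoid the weight $i\in[m,n]$. Suppose that $Y\in\cu_{w\ge k}$ for an integer $k$ with $i<k\le n$. Then our triangle is a $(k-1)$-weight decomposition. As $k\in\gap(M)$, the morphism $y$ factors through $M\to M_{\ge k+1}$. The latter factors through $y$, since $X\perp M_{\ge k+1}$. So $y=\varphi y$ for an endomorphism $\varphi$ of $Y$ that factors through $M_{\ge k+1}$. Now $\id_Y-\varphi$ factors through $X[1]$, and $X[1]\perp Y$. Hence $\varphi=\id_Y$ and $Y\in\cu_{w\ge k+1}$. Induction on $k$ gives $Y\in\cu_{w\ge n+1}$. Dually, $X\in\cu_{w\le m-1}$.

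2. Choose a distinguished triangle $P_{-1}[-1]\to N\to P_0\xrightarrow{d_0}P_{-1}$. Since $d_0d_1=0$, we can lift $d_1$ to $\partial:P_1\to N$. Let $M$ be a cone of $\partial$. Take $M_{\le i}$ to be $0$, $P_{-1}[-1]$, $N$ and $M$ for $i\le-2$, $i=-1$, $i=0$ and $i\ge1$, respectively.
\end{proof}

\subsection{On decompositions avoiding a single weight}\label{s13}

Part 1 of the next proposition is due to Bondarko \cite[Theorem 2.3.1(3)]{bkw}. We include a proof because its formulas are needed for part 2.

\begin{pr}\label{pone}
Let $P$ be a weight complex of $M$.

1. $M$ is without weight $i$ if and only if $P$ is contractible at $i$.

2. $M$ has a decomposition avoiding weight $i$ if and only if $P$ is split at $i$.
\end{pr}
\begin{proof}
We may assume $i=0$. Put $\partial=\delta_1[-1]:P_1\to M_{\le0}$. Then
$$d_1=c_0\partial,\qquad x_0\partial=0,\qquad d_0c_0=0,\qquad c_0j_0=0.$$

1. If $\id=ad_0+d_1b$ then $c_0=d_1bc_0=c_0\partial bc_0$. Hence for some $h:M_{\le0}\to M_{\le-1}$ we have
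\begin{equation}\label{eh}
\id-j_0h=\partial bc_0.
\end{equation}
Composing with $x_0$ gives $x_0=x_{-1}h$, so $M$ is without weight $0$.

Conversely, let $h$ be any morphism with $x_0=x_{-1}h$. Then $x_1j_1(\id-j_0h)=0$. So $j_1(\id-j_0h)$ factors through $M_{\ge2}[-1]\in\cu_{w\ge1}$, and therefore vanishes. Thus $\id-j_0h=\partial g$ for some $g:M_{\le0}\to P_1$. As $M_{\le-1}\perp P_1$, we have $g=bc_0$ for some $b$, and (\ref{eh}) holds. Composing it with $c_0$ gives $(\id-d_1b)c_0=0$. Hence $\id-d_1b=a'\delta_0$ for some $a':M_{\le-1}[1]\to P_0$. Finally, $M_{\le-2}[1]\perp P_0$, so $a'=a\,c_{-1}[1]$ for some $a$. This gives $\id=ad_0+d_1b$.

2. We use that split monomorphisms in a triangulated category have complements. Note also that if $M_{\le0}=X\oplus Z$ and $x_0$ vanishes on $Z$, then
\begin{equation}\label{econe}
M_{\ge1}\cong\operatorname{Cone}(X\to M)\oplus Z[1].
\end{equation}

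Suppose that $\id=ad_0+d_1b$ and $d_1b=\iota\pi$ with $\pi\iota=\id_Z$. Put $s=\partial b\iota:Z\to M_{\le0}$. Then $c_0s=\iota$, so $\pi c_0s=\id_Z$. Hence $M_{\le0}=X\oplus Z$, where $X$ is the image of the idempotent $\psi=\id-s\pi c_0$. We have $c_0\psi=c_0-d_1bc_0=0$, so $\psi$ factors through $M_{\le-1}$. Thus $X$ is a retract of $M_{\le-1}$ and lies in $\cu_{w\le-1}$. Since $x_0s=0$, formula (\ref{econe}) shows that the cone of $X\to M$ lies in $\cu_{w\ge1}$.

Conversely, let $X\xrightarrow{f}M\to Y\to X[1]$ avoid weight $0$. By orthogonality, $x_0=fr$ and $f=x_{-1}l$ for some $r$ and $l$. Then $frj_0l=f$, and $X\perp Y[-1]$ gives $rj_0l=\id_X$. Put $h=lr$. Then $x_0=x_{-1}h$, and $j_0h$ is an idempotent with image $X$. Write $\id-j_0h=s\pi$ with $\pi s=\id_Z$. As $x_0s=0$, the object $Z$ is a retract both of $M_{\le0}$ and, by (\ref{econe}), of $M_{\ge1}[-1]$. So $Z$ belongs to $\hw$.

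The proof of part 1, applied to this $h$, gives $a$ and $b$ with $\id=ad_0+d_1b$ and $s\pi=\partial bc_0$. Since $c_0=c_0s\pi$, we obtain
$$d_1b=(c_0s)(\pi\partial b),\qquad(\pi\partial b)(c_0s)=\pi s\pi s=\id_Z.$$
So $d_1b$ splits in $\hw$, and Lemma \ref{lcontr}(1) applies.
\end{proof}

\section{On weight complexes modulo the radical}\label{s2}

In \S\ref{s21} we determine when contractibility and splitting lift modulo a radical ideal. The main theorem is proved in \S\ref{s22}, and in \S\ref{s23} it is applied to weight-exact functors.

\subsection{Lifting contractions}\label{s21}

\begin{pr}\label{plift}
Let $I$ be a radical ideal of $\bu$, and let $P$ be a complex over $\bu$ whose reduction $\bar P$ is contractible at $i$. Choose $a$ and $b$ such that $p=ad_i$ and $q=d_{i+1}b$ satisfy $p+q\equiv\id_{P_i}$. Thus $pq=0$, and $u=p+q$ is invertible.

1. If $\bar P$ is also contractible at $i+1$ or at $i-1$, then $P$ is contractible at $i$.

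2. If $q$ is congruent to an idempotent, then $P$ is contractible at $i$.

3. If $\bar P$ is split at $i$ as a complex over $\bu/I$, then $P$ is split at $i$.

4. $P$ is contractible at $i$ if and only if $pu^{-1}q=0$.
\end{pr}
\begin{proof}
We write $1$ for identity morphisms and $R$ for the ring $\bu(P_i,P_i)$. Note that $P$ is contractible at $i$ whenever $1\in Rp+qR$.

1. It suffices to show that if $\bar P$ is contractible at $0$ and at $1$, then so is $P$. Put $d=d_1$, and choose congruences $1\equiv a_0d_0+db_0$ on $P_0$ and $1\equiv a_1d+d_2b_1$ on $P_1$. Both $b_0$ and $a_1$ map $P_0$ to $P_1$, and we first replace them by a single morphism. For $h=a_1+b_0-a_1db_0$ we have
\begin{align*}
1-dh&=(1-da_1)(1-db_0)\equiv a'd_0,&&\text{where }a'=(1-da_1)a_0,\\
1-hd&=(1-a_1d)(1-b_0d)\equiv d_2b',&&\text{where }b'=b_1(1-b_0d).
\end{align*}
So $u_0=a'd_0+dh$ and $u_1=hd+d_2b'$ are congruent to $1$, hence invertible. Moreover, $u_0d=dhd=du_1$, and therefore $u_0^{-1}d=du_1^{-1}$. It follows that
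\begin{align*}
\id_{P_0}&=u_0^{-1}u_0=(u_0^{-1}a')d_0+d(u_1^{-1}h),\\
\id_{P_1}&=u_1u_1^{-1}=(hu_0^{-1})d+d_2(b'u_1^{-1}).
\end{align*}

2. Let $e\equiv q$ be an idempotent, and put $f=1-e\equiv p$. The element $eqe+fpf$ is congruent to $1$ and commutes with $e$. So $eqe$ and $fpf$ are invertible in the rings $eRe$ and $fRf$, respectively. Using these inverses, put
$$q'=qe(eqe)^{-1}\in qR,\qquad p'=(fpf)^{-1}fp\in Rp.$$
Then $eq'=e$, $q'e=q'$, $p'f=f$ and $fp'=p'$. Hence $q'$ and $p'$ are idempotents, and $q'p'=q'efp'=0$. Also $p'q'=0$, because $pq=0$. So $1-p'-q'$ is an idempotent. It lies in $I$, since $q'\equiv e$ and $p'\equiv f$. Thus $1=p'+q'\in Rp+qR$.

3. By Lemma \ref{lcontr}(1), there are $\iota:Z\to P_i$ and $\pi:P_i\to Z$ with $\iota\pi\equiv q$ and $\pi\iota\equiv1$. Then $\iota(\pi\iota)^{-1}\pi$ is an idempotent congruent to $q$. By part 2, $P$ is contractible at $i$.

We may therefore choose $a$ and $b$ anew so that $u=1$. Then $q$ is an idempotent, and the same lemma gives $\iota$ and $\pi$ for this $q$. Replace $\iota$ by $q\iota$ and $\pi$ by $\pi q$, and then replace $\pi$ by $(\pi\iota)^{-1}\pi$. This does not change $\bar\iota$ and $\bar\pi$. Now $\pi\iota=1$, and $q-\iota\pi$ is an idempotent lying in $I$. So $q=\iota\pi$ splits.

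4. Assume $pu^{-1}q=0$. Since $u=p+q$, we get $pu^{-1}p=p$ and $qu^{-1}q=q$. So $e=u^{-1}p$ and $f=qu^{-1}$ are idempotents, and $ef=0$. It follows that $g=(1-f)(1-e)$ is an idempotent. As $g\equiv pq=0$, we have $g=0$. Thus $1=e+f(1-e)\in Rp+qR$.

Conversely, let $P$ be contractible at $i$, and let $e$ be an idempotent as in Lemma \ref{lcontr}(1). Then $pe=0$ and $eq=q$, so $ue=qe=eue$. Hence $v=ue+1-e$ commutes with $e$. It is invertible because $v\equiv1$. From $ue=ve$ we get $uev^{-1}=e$, that is, $u^{-1}e=ev^{-1}$. Therefore $pu^{-1}q=pu^{-1}eq=pev^{-1}q=0$.
\end{proof}

\begin{defi}\label{dz}
A radical ideal $I$ of $\bu$ satisfies \emph{condition (Z)} if for every object $X$ and all $p,q\in\bu(X,X)$ with $pq=0$ and $p+q\equiv\id_X$ we have $p(p+q)^{-1}q=0$.
\end{defi}

\begin{rema}\label{rz}
1. This condition is not new. Sakhaev and Z\"oschinger \cite{zosch} showed that, for the radical of the category of finitely generated free modules over a ring, it is equivalent to Lazard's conjecture for that ring: a projective module that is finitely generated modulo its radical is finitely generated. See the introduction to \cite{dpp}. We do not use this equivalence.

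2. Condition (Z) holds if for each $X$ the ring $R=\bu(X,X)$ and its ideal $J=I(X,X)$ have one of the following properties. We recall the short arguments, writing $u=p+q$.

(a) \emph{$J$ is nil, or $\bigcap_kJ^k=0$.} For $\eps=1-u$ we have $\eps q=q(1-q)$, so $p\eps^jq=0$ for all $j\ge0$. Since $u^{-1}=\sum_{j<k}\eps^j+\eps^ku^{-1}$, we get $pu^{-1}q=p\eps^ku^{-1}q$ for every $k$.

(b) \emph{Idempotents lift modulo $J$.} Apply Proposition \ref{plift}(2,4) to the complex $X\xrightarrow{q}X\xrightarrow{p}X$, with $a=b=1$.

(c) \emph{$R$ has the ascending chain condition on principal right ideals.} As $uq=q^2$, we have $qR\subset u^{-1}qR\subset u^{-2}qR\subset\dots$. This chain stabilizes, so $u^{-1}qR=qR$.
\end{rema}

\subsection{The main theorem}\label{s22}

\begin{theo}\label{tmain}
Let $w$ be any weight structure on a triangulated category $\cu$, let $I$ be a radical ideal of $\hw$, and let $[m,n]$ be a finite or infinite interval. Let $P$ be a weight complex of an object $M$, and let $\bar P$ be its image over $\hw/I$.

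I. The following are equivalent.
\begin{enumerate}
\item $M$ has a decomposition avoiding weights $m,\dots,n$.
\item $\bar P$ is split at every $i\in[m,n]$.
\item $\bar P$ is contractible at every $i\in[m,n]$, and for at least one such $i$ the morphism $\bar d_i$ has a kernel in $\hw/I$.
\end{enumerate}

II. Assume that $m<n$, or that $I$ satisfies (Z). Then the following are equivalent.
\begin{enumerate}
\item $M$ is without weights $m,\dots,n$.
\item $\bar P$ is contractible at every $i\in[m,n]$.
\item $H_i^\ca(M)=0$ for all $i\in[m,n]$ and all additive $\ca:\hw\to\ab$ that annihilate $I$.
\end{enumerate}

III. The assumptions on $I$ are necessary, for each $(\cu,w)$ separately.
\begin{enumerate}
\item If $m=n$ and the radical ideal $I$ does not satisfy (Z), then some $M$ satisfies II.2 but not II.1.
\item If $I$ is replaced by an ideal that is not radical, then for each interval some $M$ satisfies I.2 and II.2, but neither I.1 nor II.1.
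\end{enumerate}
\end{theo}
\begin{proof}
I. A decomposition as in condition 1 avoids each weight $i\in[m,n]$. By Proposition \ref{pone}(2), $P$ is split at all these $i$, and hence so is $\bar P$. Thus 1 implies 2. Clearly 2 implies 3.

Assume condition 3, and let $\bar P$ be split at $i\in[m,n]$. By Proposition \ref{plift}(3), $P$ is split at $i$. So $M$ has a decomposition avoiding weight $i$, by Proposition \ref{pone}(2). If $m=n$ we are done. If $m<n$ then each element of $[m,n]$ has a neighbour in $[m,n]$, so $P$ is contractible at all of them by Proposition \ref{plift}(1). Then $M$ is without weights $m,\dots,n$ by Proposition \ref{pone}(1). By Lemma \ref{lbasic}(1), our decomposition avoids all these weights.

II. By Proposition \ref{pone}(1), condition 1 says that $P$ is contractible at every $i\in[m,n]$. This implies condition 2. The converse follows from Proposition \ref{plift}(1) if $m<n$, and from Proposition \ref{plift}(4) if (Z) holds. Conditions 2 and 3 are equivalent by Lemma \ref{lcontr}(2), applied to $\hw/I$.

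III.1. Let $p,q\in\hw(X,X)$ violate (Z). By Lemma \ref{lbasic}(2), the complex $X\xrightarrow{q}X\xrightarrow{p}X$ with middle term in degree $m$ is a weight complex of some $M$. Its reduction is contractible at $m$, with $a=b=\id$. The complex itself is not, by Proposition \ref{plift}(4). So $m\notin\gap(M)$.

III.2. Choose $f\in I(X,X)$ such that $\id+f$ is not invertible. The two-term complex $X\xrightarrow{\id+f}X$ is a weight complex, and its reduction is split in all degrees. The complex itself is not contractible in both of its degrees, since otherwise $\id+f$ would have a left and a right inverse. Shift it so that a degree where it is not contractible lies in $[m,n]$. The corresponding object violates II.1, and hence also I.1.
\end{proof}

\begin{coro}\label{cmain}
Let $-\infty\le m<n\le+\infty$.

1. If $\bar P$ is contractible at every $i\in[m,n]$, then $M\oplus M[1]$ has a decomposition avoiding weights $m+1,\dots,n$.

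2. Let $\ca:\hw\to\au$ be a full and conservative additive functor into an abelian category in which all short exact sequences split. Then $M$ is without weights $m,\dots,n$ if and only if $H_i^\ca(M)=0$ for all $i\in[m,n]$.
\end{coro}
\begin{proof}
1. The complex $\bar P\oplus\bar P[1]$ is contractible at every $i\in[m+1,n]$. Fix such an $i$, and let $Z_i$ and $Z_{i-1}$ be the kernels of $\bar d_i$ and $\bar d_{i-1}$ in $\kar(\hw/I)$. Then $\bar d_i$ gives a split epimorphism $\bar P_i\to Z_{i-1}$ with kernel $Z_i$. So the kernel $Z_i\oplus Z_{i-1}$ of $\bar d_i\oplus\bar d_{i-1}$ is isomorphic to the object $\bar P_i$ of $\hw/I$. Apply Theorem \ref{tmain}(I).

2. The kernel $I$ of $\ca$ is radical, and $\hw/I\to\au$ is fully faithful. A complex over $\au$ is contractible at $i$ exactly when its $i$th homology vanishes. Apply Theorem \ref{tmain}(II).
\end{proof}

\begin{rema}\label{rmain}
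1. The results of \cite{bkw} correspond to $I=0$. In that case part II of the theorem is the weight complex and pure functor criterion of that paper. For Karoubian $\hw$, part I gives the decompositions of its Theorems 2.2.1(10) and 2.3.4(II). For infinite intervals, Corollary \ref{cmain}(1) gives the statements on $M\oplus M[\pm1]$, and hence on retracts, in its Theorem 3.1.3.

2. Even for $I=0$, part I says more than those results, since it decides whether passing to a retract is necessary for a given $M$. The answer is not an invariant of the homotopy type of $P$. Indeed, \S3.3.1 of \cite{bkw} exhibits an object with contractible weight complex and no decomposition. The heart there consists of even-dimensional vector spaces, and one can take all $P_i$ of dimension $2$ and all $d_i$ of rank $1$. So the $d_i$ have no kernels in the heart.

3. If all endomorphism rings in $\hw$ are semilocal, then $\kar(\hw/\rad)$ is a semisimple abelian category. Corollary \ref{cmain}(2) then applies to the canonical functor $\hw\to\kar(\hw/\rad)$.
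\end{rema}

\subsection{An application to weight-exact functors}\label{s23}

We call an element $i$ of a set $S\subset\z$ \emph{isolated} if neither $i-1$ nor $i+1$ belongs to $S$.

\begin{theo}\label{tfun}
Let $F:(\cu,w)\to(\cu',w')$ be a weight-exact functor such that $\hf$ is full and conservative.

1. For every object $M$ we have $\gap(M)\subset\gap(F(M))$, and each element of the difference is isolated in $\gap(F(M))$.

Hence for $-\infty\le m<n\le+\infty$ the object $M$ is without weights $m,\dots,n$ if and only if $F(M)$ is. In particular, $M$ is weight-degenerate, essentially positive or essentially negative if and only if $F(M)$ is.

2. The equality $\gap(M)=\gap(F(M))$ holds for all $M$ if and only if the kernel of $\hf$ satisfies (Z).

3. Assume that the essential image of $\hf$ is retraction-closed in $\hw'$. Then for every interval, including those with $m=n$, the object $M$ has a decomposition avoiding weights $m,\dots,n$ if and only if $F(M)$ has one.

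4. If $w$ is non-degenerate then $F$ is conservative.
\end{theo}
\begin{proof}
The kernel $I$ of $\hf$ is radical, the functor $\hw/I\to\hw'$ is fully faithful, and $F(P)$ is a weight complex of $F(M)$. By Proposition \ref{pone}(1), $\gap(F(M))$ is therefore the set of degrees at which $\bar P$ is contractible. So parts 1 and 2 follow from Theorem \ref{tmain}(II, III.1).

In part 3, $F$ clearly preserves decompositions. Conversely, suppose that $F(M)$ has one. Then $F(P)$ is split at every $i\in[m,n]$. The kernel of $F(d_i)$ is a retract of $F(P_i)$, so it comes from $\hw/I$. Thus $\bar P$ is split at these $i$, and Theorem \ref{tmain}(I) applies.

For part 4, let $F(M)=0$. Then $\bar P$ is contractible at every $i$. By Corollary \ref{cmain}(1), $M\oplus M[1]$ has a decomposition avoiding all weights, and so it is zero.
\end{proof}

\begin{rema}\label{rfun}
1. By Remark \ref{rz}(2a), part 2 contains Proposition 3.2.1 of \cite{bkw}, and hence Theorem 2.8 of \cite{wildcons}. It also covers reduction modulo the maximal ideal when $\hw$ is linear over a commutative Noetherian local ring and has finitely generated morphism modules. In that situation the kernel is usually not nil.

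2. Conservativity of $\hf$ is necessary. Suppose that $F$ detects the absence of weights in some interval, and that it inverts a morphism $f$ of $\hw$. Then all shifts of the cone of $f$ are without weights in this interval. So the two-term complex given by $f$ is contractible in both degrees, and $f$ is invertible.

3. Fullness cannot simply be omitted. For a field $k$, the forgetful functor from finitely generated free $k[x]/(x^2)$-modules to vector spaces is conservative. It makes contractible the unbounded complex whose terms have rank one and whose differentials equal $x$, although this complex is contractible in no degree.

However, in parts 1 and 4 the assumptions on $\hf$ can be weakened. It is enough to have additive maps $\rho:\hw'(FX,FY)\to(\hw/\rad)(X,Y)$, natural in $X$ and $Y$, that send identities to identities. Indeed, $\rho$ turns a solution of (\ref{econtr}) for $F(P)$ into one for $P$ modulo the radical, and nothing else was used. This is a version modulo the radical of the separability condition of \cite{nvv}.
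\end{rema}

\section{A counterexample in the case of a single weight}\label{s3}

In \S\ref{s31} we construct a semilocal ring for which (Z) fails. In \S\ref{s32} we deduce that Theorem \ref{tfun}(1) is best possible.

\subsection{A semilocal ring}\label{s31}

The existence of rings violating (Z) is a theorem of Gerasimov and Sakhaev \cite{gs}. To keep the text self-contained we give a short direct construction. Its idea, that of using affine transformations of the line, comes from Dubrovin's chain domains and from Puninski's work on uniserial modules over them; see \cite{pun,dp}.

\begin{pr}\label{pring}
For any field $k$ there is a $k$-algebra $R$, with Jacobson radical $J$ and elements $\alpha,\beta$, such that the following hold.

(i) $R/J$ is a product $D_0\times D_1$ of two division rings, in which $\alpha$ and $\beta$ become $(\alpha_0,0)$ and $(0,\beta_1)$ with $\alpha_0\ne0$ and $\beta_1\ne0$.

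(ii) $\alpha\beta=0$, and $\alpha\gamma=0$ for some $\gamma\in R\setminus\beta R$.
\end{pr}
\begin{proof}
Let $K=\bigcup_rk(t^{1/2^r})$, with the $t$-adic valuation $v$ normalized by $v(t)=1$. Let $\tau$ be the $k$-automorphism $t^b\mapsto t^{2b}$ of $K$; then $v(\tau a)=2v(a)$. The skew Laurent polynomial ring $A=K[\sigma^{\pm1}]$ with $\sigma a=\tau(a)\sigma$ is a Noetherian domain. So it has an Ore division ring of fractions $D$.

For non-zero $x=\sum a_i\sigma^i\in A$ define an increasing homeomorphism of $\mathbb R$ by
$$\lambda_x(s)=\min_i\,(v(a_i)+2^is),$$
and put $\lambda_0=+\infty$. We claim that
\begin{equation}\label{elam}
\lambda_{x\pm y}\ge\min(\lambda_x,\lambda_y),\qquad\lambda_{xy}=\lambda_x\circ\lambda_y\qquad(x,y\ne0).
\end{equation}
The inequality is clear, and so is the equality for monomials. For general $x$ and $y$ and all but finitely many $s$, each of the minima defining $\lambda_y(s)$ and $\lambda_x(\lambda_y(s))$ is attained by exactly one monomial. The product of these two monomials has a strictly smaller value at $s$ than any other product of a monomial of $x$ and a monomial of $y$. Hence the equality holds at such $s$, and by continuity it holds everywhere.

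Since $D^\times$ is the group of right fractions of $A\setminus\{0\}$, the formula $\lambda_{xy^{-1}}=\lambda_x\circ\lambda_y^{-1}$ extends $\lambda$ to a homomorphism on $D^\times$. Passing to a common right denominator shows that (\ref{elam}) holds in $D$.

Now put
$$S=\{x\in D:\ \lambda_x(0)\ge0,\ \lambda_x(1)\ge1\},\qquad N=\{x\in S:\ \lambda_x(0)\ge1\},$$
$$\mm_0=\{x\in S:\ \lambda_x(0)>0\},\qquad\mm_1=\{x\in S:\ \lambda_x(1)>1\}.$$
The functions $\lambda_x$ with $x\ne0$ are strictly increasing. So (\ref{elam}) shows that $S$ is a $k$-subalgebra of $D$, that $N$, $\mm_0$ and $\mm_1$ are proper two-sided ideals of $S$, and that $N\subset\mm_0\cap\mm_1$. For instance, for non-zero $x\in N$ and $y\in S$ we have $\lambda_{xy}(0)\ge\lambda_x(0)\ge1$ and $\lambda_{yx}(0)\ge\lambda_y(1)\ge1$. If $x\in S$ lies outside $\mm_0\cup\mm_1$, then $\lambda_x$ fixes $0$ and $1$, so $x$ is a unit of $S$.

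Take $\alpha=\sigma^2$, $\beta=t^{1/2}\sigma^{-1}$ and $\gamma=t^{1/4}$. Then
$$\lambda_\alpha(s)=4s,\qquad\lambda_\beta(s)=(s+1)/2,\qquad\lambda_\gamma(s)=s+1/4.$$
So $\alpha\in\mm_1\setminus\mm_0$, $\beta\in\mm_0\setminus\mm_1$ and $\gamma\in S$. If $x\in S\setminus\mm_0$ then one of $x$ and $x+\beta$ is a unit. Hence $D_0=S/\mm_0$ is a division ring, and similarly so is $D_1=S/\mm_1$. As $\alpha+\beta$ is a unit, $S/(\mm_0\cap\mm_1)=D_0\times D_1$. Moreover, $1+(\mm_0\cap\mm_1)$ consists of units. Therefore $R=S/N$ has Jacobson radical $(\mm_0\cap\mm_1)/N$ and satisfies (i).

Finally, $\lambda_{\alpha\beta}(0)=2$ and $\lambda_{\alpha\gamma}(0)=1$, so $\alpha\beta$ and $\alpha\gamma$ lie in $N$. Every $x\in\beta S+N$ has $\lambda_x(0)\ge1/2$, whereas $\lambda_\gamma(0)=1/4$. This proves (ii).
\end{proof}

\subsection{On the possible sets of absent weights}\label{s32}

Let $\proj R$ be the category of finitely generated projective right $R$-modules. The homotopy category $K(\proj R)$ has the stupid weight structure, whose heart is equivalent to $\proj R$; see \cite[Remark 1.2.3(1)]{bkw}. Stupid truncations show that every complex is isomorphic to a weight complex of itself.

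\begin{theo}\label{tex}
For $R$ as in Proposition \ref{pring}, the reduction functor
$$F:K(\proj R)\to K(\proj R/J)$$
is weight-exact, and $\hf$ is full and conservative. Let $T\subset T'\subset\z$ be any sets such that all elements of $T'\setminus T$ are isolated in $T'$. Then there is an object $M$ with $\gap(M)=T$ and $\gap(F(M))=T'$. If $\z\setminus T$ is finite then $M$ can be taken to be a bounded complex.
\end{theo}
\begin{proof}
The functor $\hf$ is full by projectivity and conservative by Nakayama's lemma. Let $L$ be the complex
$$R\xrightarrow{\beta\cdot}R\xrightarrow{\alpha\cdot}R$$
placed in degrees $1,0,-1$. By Proposition \ref{pring}(i), $F(L)$ is contractible at $0$, but not at $1$ or $-1$. Hence $L$ is not contractible at $\pm1$ either. By Proposition \ref{pring}(ii), $L$ is not even exact at $0$. So $\gap(L)=\z\setminus\{-1,0,1\}$ and $\gap(F(L))=\z\setminus\{-1,1\}$. Put
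$$M=\bigoplus_{i\notin T'}R[i]\ \oplus\bigoplus_{i\in T'\setminus T}L[i].$$
This sum is finite in each degree, and it is contractible in a given degree exactly when all its summands are. Since $i\pm1\notin T'$ for $i\in T'\setminus T$, we get $\gap(M)=T$ and $\gap(F(M))=T'$.
\end{proof}

\begin{rema}
The complex $L$ lies in $K^b(\proj R)$, where the weight structure is bounded, the heart is Karoubian, and its endomorphism rings are semilocal. Thus, for a single weight, the nilpotence assumptions in \cite[Proposition 3.2.1]{bkw} and in the semi-primarity hypothesis of \cite[Theorem 2.8(d)]{wildcons} cannot be removed.
\end{rema}

\section{On geometric fixed points and converse Hurewicz theorems}\label{s4}

Geometric fixed point functors are in general neither weight-exact nor full on the objects of the heart, so Theorem \ref{tfun} does not apply to them. In \S\ref{s41} we show that they preserve the absence of negative weights. In \S\ref{s42} we prove that they jointly detect it.

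\subsection{On $G$-spectra without negative weights}\label{s41}

Let $G$ be a compact Lie group; all subgroups are assumed closed. Let $SH(G)$ be the stable homotopy category of $G$-spectra indexed on a complete universe, and write $SH$ if $G$ is trivial. We omit $\Sigma^\infty$ from the notation. We use the following properties of the \emph{spherical} weight structure $w$ on $SH(G)$; see \cite[Theorems 4.1.2 and 4.2.1]{bkw}.

\begin{itemize}
\item[(W1)] $SH(G)_{w\ge0}$ (resp. $SH(G)_{w\le0}$) is the smallest class that is closed under coproducts and extensions and contains $G/H_+[i]$ for all $H$ and all $i\ge0$ (resp. $i\le0$). The first class consists of the connective spectra. The heart is Karoubian.
\item[(W2)] $SH(G)_{w\ge+\infty}$ is zero, and $SH(G)_{w\le-\infty}$ is the class of \emph{acyclic} spectra, that is, those with no non-zero maps to shifts of Eilenberg--MacLane $G$-spectra.
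\item[(W3)] $E$ is without weight $i$ if and only if $E\perp Q[i]$ for every Eilenberg--MacLane $G$-spectrum $Q$.
\end{itemize}

We also need restriction $\res^G_H$, induction $\ind_H^G$, inflation $\infl:SH\to SH(G)$, and the geometric fixed point functors $\Phi^H:SH(G)\to SH$, which factor through $\res^G_H$. The following facts are standard; see \cite[\S\S II.4, II.9]{lms}.

\begin{itemize}
\item[(E1)] These functors are exact and respect coproducts. On suspension spectra they are given by the corresponding operations on pointed spaces; in particular, $\Phi^H(X)=X^H$. Moreover, $\ind_H^G\res^G_HE\cong G/H_+\wedge E$.
\item[(E2)] Let $\cf$ be the family of proper subgroups of $G$. Let $E\cf$ be its universal $G$-CW complex, whose cells have isotropy groups in $\cf$, and let $\tilde E\cf$ be the cofibre of $E\cf_+\to S^0$. Then for every $G$-spectrum $E$ there is a distinguished triangle
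$$E\cf_+\wedge E\to E\to\tilde E\cf\wedge\infl(\Phi^GE)\to E\cf_+\wedge E[1].$$
\end{itemize}

Denote by $\cn_G$ the class of $G$-spectra that are without weight $i$ for all $i<0$.

\begin{lem}\label{lng}
1. $\cn_G$ is closed under coproducts, extensions and $[1]$. It consists of those $E$ that fit into a distinguished triangle $X\to E\to Y\to X[1]$ with $X$ acyclic and $Y$ connective.

2. A non-equivariant spectrum $E$ lies in $\cn_{\{e\}}$ if and only if $H_j(E;\z)=0$ for all $j<0$.

3. The functors $\res^G_H$, $\ind_H^G$, $\infl$ and $\Phi^H$ respect the classes $\cn$.

4. Let $X$ be a pointed $G$-CW complex and $E$ a $G$-spectrum. Assume that $\res^G_HE\in\cn_H$ whenever $X$ has a cell of type $G/H$ other than the base point. Then $X\wedge E\in\cn_G$.
\end{lem}
\begin{proof}
Parts 1 and 2 are essentially contained in \cite[\S4.2]{bkw}. The closure properties follow from (W3), and the triangle is given by Theorem \ref{tmain} with $I=0$, together with (W1) and (W2). Part 2 follows from (W3) and the universal coefficient theorem; for necessity use coefficients in $\mathbb Q/\z$.

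3. Let $U$ be one of these functors and put $r=\dim G$. We claim that $U$ sends each orbit to an object with weights in $[0,r]$. Induction and inflation send orbits to orbits. Next, $G/K$ is a closed smooth $H$-manifold of dimension at most $r$. By Illman's theorem \cite{illman} it is a finite $H$-CW complex with cells $H/L\times D^j$, where $0\le j\le r$. Lastly, $(G/K)^H$ is a finite disjoint union of closed smooth manifolds of dimension at most $r$. This proves the claim.

By (W1) and (E1), $U$ preserves connective spectra, and sends objects of weights at most $i$ to objects of weights at most $i+r$. By (W2) it preserves acyclic spectra. Now apply part 1.

4. For the subgroups $H$ in question, $G/H_+\wedge E\in\cn_G$ by part 3 and (E1). Each quotient of consecutive skeleta $X^{(j)}/X^{(j-1)}$ is a wedge of spaces $G/H_+\wedge S^j$ with $j\ge0$. So all $X^{(j)}\wedge E$ lie in $\cn_G$, by part 1 and induction on $j$. Finally, $X\wedge E$ is their homotopy colimit, hence a cone of an endomorphism of $\coprod_jX^{(j)}\wedge E$. Apply part 1 again.
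\end{proof}

\subsection{A converse Hurewicz theorem in terms of geometric fixed points}\label{s42}

\begin{theo}\label{thur}
Let $G$ be a compact Lie group, $E$ an arbitrary $G$-spectrum, and $n\in\z$. The following are equivalent.

(i) $E$ is without weight $i$ for all $i\le n$.

(ii) There is a distinguished triangle $X\to E\to Y\to X[1]$ with $X$ acyclic and $Y$ $n$-connected.

(iii) $H_j(\Phi^HE;\z)=0$ for all $j\le n$ and all closed subgroups $H$ of $G$.

Moreover, $E$ is acyclic if and only if all the spectra $\Phi^HE$ are.
\end{theo}
\begin{proof}
After a shift we may assume $n=-1$. Then (i) and (ii) are equivalent by Lemma \ref{lng}(1), and (i) implies (iii) by Lemma \ref{lng}(2,3).

We prove that (iii) implies (i) by induction on the pair $(\dim G,|\pi_0G|)$, ordered lexicographically; this pair is smaller for any proper subgroup. If $H$ is a proper subgroup, then $\res^G_HE$ satisfies (iii), and so it lies in $\cn_H$ by the inductive assumption. Hence $E\cf_+\wedge E\in\cn_G$ by Lemma \ref{lng}(4).

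Next, $\Phi^GE\in\cn_{\{e\}}$ by Lemma \ref{lng}(2). By part 3 of the lemma, $\infl(\Phi^GE)$ and all its restrictions lie in the corresponding classes $\cn$. By part 4, $\tilde E\cf\wedge\infl(\Phi^GE)\in\cn_G$. The triangle in (E2) now gives $E\in\cn_G$.

By (W2) and (W3), a spectrum is acyclic exactly when it is without all weights. So the last assertion follows from the equivalence of (i) and (iii) for all $n$, applied to $G$ and to the trivial group.
\end{proof}

\begin{rema}
1. The last assertion is the conjecture in \cite[Remark 4.2.2(4)]{bkw}. The induction above is the usual isotropy separation argument, and for bounded below spectra the theorem amounts to the familiar test of connectivity by geometric fixed points. The additional input for unbounded spectra is Lemma \ref{lng}(3), which rests on the bound $\dim G$ being uniform over all orbits.

2. The theorem has no analogue for any interval with a finite left endpoint. Let $G$ have order two and take $E=EG_+$. Then $\Phi^{\{e\}}E=S^0$ and $\Phi^GE=0$ are without all positive weights. However, the Bredon cohomology of $E$ with constant coefficients $\mathbb F_2$ is $H^*(BG;\mathbb F_2)$. By (W3), $\gap(E)$ contains no non-negative integer. Shifts of $E$ give counterexamples for all such intervals.
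\end{rema}

\end{document}
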